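\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vp}{\varphi}
\newcommand{\s}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sn}{sn}

\title{Global expansion of the Szeg\H{o}--Weinberger profile\\ and a sharp comparison theorem for small volumes}
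\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Szeg\H{o}--Weinberger profile of a Riemannian manifold is the supremum of the first nontrivial Neumann eigenvalue over domains of given volume. Fall and Weth found its first curvature correction for domains confined to a small geodesic ball. We remove the confinement on every complete manifold with Ricci curvature bounded below and positive injectivity radius. On closed manifolds we expand the profile to all orders, and we compute the second correction explicitly. We also prove the Szeg\H{o}--Weinberger inequality of a space form, without error term, for small domains under an upper bound on the scalar curvature plus a quadratic curvature term, which is necessary if $N\ge3$. As a result, this inequality follows for small volumes from an upper bound on the sectional curvature in every dimension $N$, on the Ricci curvature precisely when $N\le3$, and on the scalar curvature precisely when $N=2$.
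\end{abstract}

\section{Introduction}

Throughout, $(\M,g)$ is a smooth complete connected Riemannian manifold without boundary, of dimension $N\ge2$. A \emph{domain} is a bounded connected open set with Lipschitz boundary; nothing changes if only smooth boundaries are allowed. We write $0=\mu_1(\Om)<\mu_2(\Om)\le\dots$ for the Neumann eigenvalues of $-\Delta_g$ on a domain $\Om$. The \emph{Szeg\H{o}--Weinberger profile} of a nonempty open set $A\subset\M$ is
$$
SW_A(v)=\sup\{\mu_2(\Om):\ \Om\subset A,\ |\Om|_g=v\}.
$$
Let $B$ be the unit ball of $\R^N$, and put
$$
\mu=\mu_2(B),\qquad \s=\mu-N+1,\qquad \rho=(v/|B|)^{1/N}.
$$
The theorem of Szeg\H{o} \cite{Sz} and Weinberger \cite{We} says that $SW_{\R^N}(v)=\mu\rho^{-2}$.

Fall and Weth \cite{FW} determined the leading effect of curvature. Let $S$ be the scalar curvature and
$$
\gamma_N=\frac1{3N(N+2)}+\frac{N-2}{6N\mu}-\frac1{3N\s}<0 .
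$$
They proved that $SW_\M(v)/SW_{\R^N}(v)\ge1-\gamma_NS(y_0)\rho^2+o(\rho^2)$ for each $y_0\in\M$. They also proved the reverse inequality up to $\varepsilon\rho^2$, with $\M$ replaced by a sufficiently small ball $B_g(y_0,r_\varepsilon)$. Three questions remain. Does the upper bound hold for the profile of $\M$ itself? What are the next terms? And what becomes of the resulting comparison with space forms when the scalar curvatures are not strictly ordered?

Our first theorem answers the first two. We denote by $E$ the trace-free Ricci tensor and by $W$ the Weyl tensor, so $E=0$ if $N=2$ and $W=0$ if $N\le3$. The squared norm of a tensor is the sum of the squares of all its components in an orthonormal frame.

\begin{thm}\label{thm:exp}
\begin{itemize}
\item[(i)] Suppose that $A$ is bounded, or that $A=\M$ has Ricci curvature bounded below and positive injectivity radius. Then
$$
\lim_{v\to0}\ \frac1{\rho^{2}}\Bigl(\frac{SW_A(v)}{SW_{\R^N}(v)}-1\Bigr)=-\gamma_N\sup_AS\ \in(-\infty,+\infty].
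$$
\item[(ii)] There are scalar invariants $Q_1,Q_2,\dots$, given by universal polynomials in the curvature tensor and its covariant derivatives, with the following property. Suppose that $A=\M$ is closed, or that $A$ is bounded and $\max_{\de A}S<\sup_AS$. Then, for every $n\ge1$,
$$
\frac{SW_A(v)}{SW_{\R^N}(v)}=1+\max_{y\in\overline A}\ \sum_{j=1}^nQ_j(y)\rho^{2j}+O(\rho^{2n+2})\qquad\text{as }v\to0 .
$$
\item[(iii)] We have $Q_1=-\gamma_NS$ and
$$
Q_2=a_NS^2+b_N|E|^2+c_N|W|^2+d_N\Delta_gS,
$$
where the coefficients are the rational functions of $N$ and $\mu$ given in \eqref{eq:abcd}. Moreover $c_N>0$ and $d_N>0$ for all $N$, and $b_N>0$ for all $N\ge3$.
\end{itemize}
\end{thm}

On a closed manifold, with $S_{\max}=\max_\M S$, we obtain in particular
$$
\frac{SW_\M(v)}{SW_{\R^N}(v)}=1-\gamma_NS_{\max}\,\rho^2+\Bigl(\max_{\{S=S_{\max}\}}Q_2\Bigr)\rho^4+o(\rho^4).
$$
The injectivity radius assumption in (i) cannot be omitted. A cusp of a hyperbolic surface contains small domains which, after rescaling, converge to the flat cylinder of circumference $2\pi$ and length $\pi$. For these domains $\mu_2(\Om)|\Om|_g\to2\pi^2>\pi\mu$.

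The third question asks for an inequality without remainder. Let $B_k(v)$ be a geodesic ball of volume $v$ in the simply connected space form of curvature $k$. With the convention that $R_{ijij}$ is a sectional curvature, let $Z_k$ be the tensor $R_{ijlp}-k(g_{il}g_{jp}-g_{ip}g_{jl})$.

\begin{thm}\label{thm:comp}
There is a constant $C_N$, depending only on $N$, such that the following holds. Let $\Om\subset\M$ be a domain of volume $v$, and let $C_N\rho^2|k|\le1$. Suppose that at all points within distance $C_N\rho$ of $\Om$ the injectivity radius is at least $C_N\rho$ and
\begin{equation}\label{eq:hyp}
S+C_N\rho^2|Z_k|^2\le N(N-1)k .
\end{equation}
Then $\mu_2(\Om)\le\mu_2(B_k(v))$, with equality only if $\Om$ is isometric to $B_k(v)$.
\end{thm}

Nothing is assumed about the diameter or the topology of $\Om$, or about derivatives of the curvature. For $N\ge3$ the quadratic term in \eqref{eq:hyp} is necessary, and its factor has the optimal order $\rho^2$; see Remark~\ref{rem:opt}. We do not determine the best constant $C_N$.

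\begin{cor}\label{cor:comp}
Let $A\subset\M$ be bounded and open, and let $k\in\R$.
\begin{itemize}
\item[(i)] If $S+\varepsilon|Z_k|^2\le N(N-1)k$ near $\overline A$ for some $\varepsilon>0$, then
\begin{equation}\label{eq:SW}
SW_A(v)\le\mu_2(B_k(v))
\end{equation}
for all small $v$. This applies if the sectional curvature is at most $k$ near $\overline A$. It also applies if $W=0$ and $\Ric\le(N-1)kg$ near $\overline A$.
\item[(ii)] If $S\ge N(N-1)k$ in $A$ and \eqref{eq:SW} holds along a sequence $v\to0$, then $A$ has constant sectional curvature $k$.
\end{itemize}
\end{cor}

Thus $S\le N(N-1)k$ implies \eqref{eq:SW} for small $v$ when $N=2$, but not when $N\ge3$, as $\mathbb S^{N-1}\times\mathbb S^1$ shows. The bound $\Ric\le(N-1)kg$ implies it when $N\le3$, but not when $N\ge4$, as the Einstein product $\mathbb S^2\times\mathbb S^{N-2}$ shows.

Let us compare with earlier work. In \cite{FW2}, Fall and Weth obtained a global first-order expansion for the Steklov problem on closed surfaces, and they noted that no Neumann analogue was available. Under an upper sectional and a lower Ricci curvature bound, Wang \cite{Wa} and Verma \cite{Ve} estimated $\mu_2(\Om)$ by $\mu_2(B_k(v))$ times a factor which in general exceeds one. The sharp comparison for simply connected surfaces goes back to Bandle \cite{Ba}. For the isoperimetric and Faber--Krahn profiles, small-volume comparisons and expansions are found in \cite{MJ,Dr1,Na,Dr2}. Corollary~\ref{cor:comp}(ii) is modelled on the rigidity theorems of Cheng \cite{Ch} and Cheng and Lu \cite{CL} for the isoperimetric, logarithmic Sobolev and Nash inequalities, which also rest on the sign of a second curvature correction.

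Our upper bounds use Weinberger's method of centred vector-valued test functions \cite{We}. Almost optimal domains need not have small diameter. We therefore combine it with a concentration estimate in the spirit of Gromov and Milman \cite{GM}, and we cut off the test map by rotating it into an additional direction, which produces no error term. For Theorem~\ref{thm:exp}(ii) we refine the geodesic ellipsoids of \cite{FW} to domains whose eigenfunctions are themselves almost optimal test maps. As in \cite{PS,Na,DS}, the relevant overdetermined problem is treated modulo first spherical harmonics. We do not need, and do not discuss, the existence of maximizing domains. For Theorems~\ref{thm:exp}(i) and \ref{thm:comp} we write the first variation of Weinberger's bound with respect to the metric as an integral of $S$ against a radial weight, by solving the adjoint of the linearized scalar curvature equation. Such a weight is used by C.~Wang and Z.~Wang \cite{WW} for the volume of distance balls. The point here is that our weight is positive and that the weighted integral of $|Z_k|^2$ controls all the errors.

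Section~\ref{s:pre} contains the facts about balls in space forms that we need. In Section~\ref{s:balls} we construct the perturbed balls, and in Section~\ref{s:second} we compute $Q_2$. Section~\ref{s:upper} provides the global upper bound, and Section~\ref{s:proofs} concludes the proofs.

\section{Preliminaries and notation}\label{s:pre}

We write $x=r\om$ with $|\om|=1$, and $\delta$ for the Euclidean metric. The mean of a function $h$ over $\de B$ is $\la h\ra$, and $[h]=|\de B|^{-1}\int_Bh\,dx$. The tangential gradient and divergence on $\de B$ are $\n_\tau$ and $\dv_\tau$. We put
$$
m=N+2,\qquad s=\mu-N-1=\s-2,\qquad u=2-ms,\qquad z=\s/\mu .
$$
The eigenspace of $\mu$ is spanned by the components of $\vp(r)\om$, where $\vp$ is a multiple of $r^{1-N/2}J_{N/2}(\sqrt\mu\, r)$. We normalize by $\vp(1)=1$. Then $\vp'>0$ on $[0,1)$, $\vp'(1)=0$ and $\vp''(1)=-\s$. For $j\ge0$ let $F_j$ be the multiple of $r^{1-j-N/2}J_{N/2+j-1}(\sqrt\mu\, r)$ determined by $F_1=\vp/r$ and $F_j'=rF_{j+1}$. Then
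\begin{equation}\label{eq:rec}
r^2F_{j+2}+(N+2j)F_{j+1}+\mu F_j=0,
\end{equation}
and $\Delta+\mu$ annihilates the product of $F_j$ with any homogeneous harmonic polynomial of degree $j$. The first positive zero of $J_\nu$ increases with $\nu$, so $(-1)^{j-1}F_j>0$ on $[0,1]$ for $j\ge1$. In particular $\vp/r-\vp'=-r^2F_2>0$ on $(0,1]$.

\begin{lem}\label{lem:bessel}
We have $0<s<1$ and $0<u<16/m^2$. At $r=1$,
$$
F_0=z-1,\qquad F_1=1,\qquad F_2=-1,\qquad F_3=1-s,\qquad F_4+3F_3=ms .
$$
\end{lem}

\begin{proof}
Let $p_j=(-1)^{j-1}F_j(1)$. From $p_1=p_2=1$ and \eqref{eq:rec} we get
$$
p_3=1-s,\qquad p_4=1-3s+u,\qquad p_5=1-14s+s^2+(m+6)u,
$$
as well as the stated boundary values. Since $p_3>0$, we have $s<1$. The positive ratios $y_j=p_{j+1}/p_j$ tend to $0$ and satisfy $y_j=\mu/(N+2j-y_{j+1})$. By downward induction, $y_j<1$ for $j\ge2$. Hence $s>0$, $0<p_4<1$, and $\frac{6-s}{m+5}<1-y_4<\frac7{m+6}$. The identity $p_5=y_4p_4$ reads
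$$
(m+5)u=11s-s^2-(1-y_4)p_4 .
$$
If $u\le0$, then $s\ge2/m$ and the right side exceeds $13/m$, which is absurd. So $u>0$ and $s<2/m$. Since $(6-s)p_4\ge6-19s$, we conclude that
$$
(m+5)u<\frac{22}m-\frac{6-38/m}{m+5}=\frac{16m+148}{m(m+5)}<\frac{16(m+5)}{m^2}.
$$
\end{proof}

Next let $|k|$ be small, and let $\bar g=dr^2+\sn^2(r)\,d\om^2$ be the metric of constant curvature $k$. Its unit ball has first nontrivial eigenvalue $\mu^{(k)}$, with eigenfunctions $\vp_k(r)\om_i$ and $\vp_k(1)=1$. These depend smoothly on $k$. Weinberger's test map and the associated integrand are
\begin{equation}\label{eq:UH}
U_k=\vp_k(\min\{r,1\})\,\om,\qquad H_k=|\n U_k|_{\bar g}^2-\mu^{(k)}|U_k|^2+\s_k,\qquad \s_k=\mu^{(k)}-\frac{N-1}{\sn^2(1)} .
\end{equation}
The map $U_k$ is $C^{1,1}$. The function $H_k$ is radial, vanishes at $r=1$, and has mean value $\s_k$ on the unit ball. For $k=0$, with $G=|U_0|$,
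\begin{equation}\label{eq:H'}
H_0'=-\frac{2(N-1)}r\Bigl(G'-\frac Gr\Bigr)^2-4\mu GG'<0\quad\text{for }r>0,\qquad H_0'(1)=-2(N-1).
\end{equation}
On the unit ball we introduce the tensor $T=\sum_idU_k^i\otimes dU_k^i-\frac12H_k\bar g$. Finally, let
$$
I_0=[\vp^2],\qquad I=[r^2\vp^2],\qquad J=[r^4H_0].
$$

\begin{lem}\label{lem:w}
\begin{itemize}
\item[(i)] We have $2I>J$, $[r^2\vp'^2]=\mu I+I_0-1$, and
$$
I_0=\frac\s{2\mu},\qquad I=\frac{\s-N+4+(N^2-4)I_0}{6\mu},\qquad J=2mI-2+\frac\s{N+4}.
$$
\item[(ii)] For small $|k|$ there is a smooth radial function $w$ on the closed unit ball of $\bar g$ with
\begin{equation}\label{eq:w}
\n^2w-\bigl(\Delta w+(N-1)kw\bigr)\bar g=-T .
\end{equation}
It satisfies $C^{-1}(1-r)^2\le w\le C(1-r)^2$ and $|\n w|^2\le Cw$ with $C=C(N)$. If $k=0$, then $[w]=-\gamma_N\mu I_0$.
\end{itemize}
\end{lem}

\begin{proof}
The eigenvalue equation gives $\dv T=0$. The radial and tangential eigenvalues of $T$ are $T_1=\vp_k'^2-\frac12H_k$ and $T_2=\vp_k^2/\sn^2-\frac12H_k$, and $\dv T=0$ means
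\begin{equation}\label{eq:div}
T_1'=(N-1)\frac{\sn'}{\sn}(T_2-T_1).
\end{equation}
Also $T_1(1)=0$. For $k=0$ we have $T_1'>0$ on $(0,1]$, because $0\le\vp'<\vp/r$. So $-T_1/(1-r)$ lies between two positive constants, and by continuity this persists for small $|k|$.

(i) Let $k=0$. Integrating \eqref{eq:div} against $r^{N+j}$ gives
\begin{equation}\label{eq:mom}
(N-1)[r^jT_2]=-(j+1)[r^jT_1]>0 .
\end{equation}
For $j=0$ this is the formula for $I_0$, and for $j=4$ it gives $2I>J$. In $B$ we have $H_0=\s+\frac12\Delta(\vp^2)$. Green's formula then gives $J$ and $[r^2H_0]=NI_0-1+\s/m$; the latter is the formula for $[r^2\vp'^2]$. Now \eqref{eq:mom} with $j=2$ yields $I$.

(ii) Define
$$
w(r)=-\frac{\sn'(r)}{N-1}\int_r^1\frac{\sn}{(\sn')^2}\,T_1 .
$$
The bounds follow from those on $T_1$. The left side of \eqref{eq:w} is rotationally symmetric and divergence free, and its radial eigenvalue is $-(N-1)(\frac{\sn'}{\sn}w'+kw)=-T_1$. By \eqref{eq:div}, the radial eigenvalue determines such a tensor, so \eqref{eq:w} holds. For $k=0$, integration by parts and \eqref{eq:mom} give
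$$
[w]=-\frac{[r^2T_1]}{N(N-1)}=\frac{[r^2T_2]}{3N}=\frac{1-(N-2)I_0-\s/m}{6N}=-\gamma_N\mu I_0 .
$$
\end{proof}

Given $y\in\M$ and an orthonormal frame at $y$, let $g_\rho$ be the pull-back of $\rho^{-2}g$ under $x\mapsto\exp_y(\rho x)$. It is smooth in $\rho$ across $\rho=0$, and $g_\rho x=x$ by the Gauss lemma. Let $R_x=(R_{iljp}x^lx^p)_{ij}$. We use the classical expansions (see \cite{Gr}) $g_\rho=\delta-\frac{\rho^2}3R_x+O(\rho^3)$ and
\begin{equation}\label{eq:gray}
\log\sqrt{\det g_\rho}=-\frac{\rho^2}6\Ric(x,x)-\frac{\rho^3}{12}\n_x\Ric(x,x)-\rho^4\Bigl(\frac{\n^2_{xx}\Ric(x,x)}{40}+\frac{|R_x|^2}{180}\Bigr)+O(\rho^5).
\end{equation}
Writing $g_\rho$ as a matrix exponential, we deduce
\begin{equation}\label{eq:trace}
\tr g_\rho^{-1}=N-2\log\sqrt{\det g_\rho}+\frac{\rho^4}{18}|R_x|^2+O(\rho^5).
\end{equation}
The fourth moments of the sphere and the Bianchi identities give the standard averages
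\begin{equation}\label{eq:av}
\begin{gathered}
\la\n^2_{\om\om}\Ric(\om,\om)\ra=\frac{2\Delta_gS}{Nm},\qquad \la\Ric(\om,\om)^2\ra=\frac{S^2}{N^2}+\frac{2|E|^2}{Nm},\\
\la|R_\om|^2\ra=\frac{|\Ric|^2+\frac32|R|^2}{Nm}=\frac{S^2}{N^2(N-1)}+\frac1{Nm}\Bigl(\frac{N+4}{N-2}|E|^2+\frac32|W|^2\Bigr).
\end{gathered}
\end{equation}
For $N=2$ the terms with $E$ and $W$ are omitted.

\section{Expansion of $\mu_2$ for perturbed geodesic balls}\label{s:balls}

Fix $\chi\in C_c^\infty((\frac12,2))$ with $\chi=1$ near $1$. For a small smooth function $f$ on $\de B$, let $\Phi_f(x)=(1+\chi(r)f(\om))x$.

\begin{pro}\label{pro:balls}
Let $n\ge1$, and let $y$ range over a compact subset of $\M$. For small $|\rho|$ there are $U\in C^{2,1/2}(\overline B,\R^N)$, a polynomial $f$ of degree at most $4n+2$ on $\de B$, $\lambda\in\R$ and $\xi\in\R^N$ with the following properties. They depend smoothly on $\rho$, $y$ and the frame, and they equal $(U_0,0,\mu,0)$ at $\rho=0$. With $\hat g=\Phi_f^*g_\rho$ we have, uniformly in $y$ and the frame:
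\begin{itemize}
\item[(a)] $|B|_{\hat g}=|B|$, $\lambda=\mu_2(B,\hat g)$, and the components of $U$ are eigenfunctions for $\lambda$;
\item[(b)] $H:=|\n U|^2_{\hat g}-\lambda|U|^2+\xi\cdot U+\s$ is $O(\rho^{2n+2})$ on $\de B$;
\item[(c)] $\lambda=\lambda(y,\rho)=\mu\bigl(1+\sum_{j=1}^nQ_j(y)\rho^{2j}\bigr)+O(\rho^{2n+2})$, where the $Q_j$ are universal scalar curvature invariants which do not depend on $n$.
\end{itemize}
\end{pro}

By (a), the smooth domain $D_{y,\rho}=\exp_y(\rho\,\Phi_f(B))$ has volume $v$, and
\begin{equation}\label{eq:lower}
\mu_2(D_{y,\rho})=\rho^{-2}\lambda(y,\rho).
\end{equation}

\begin{proof}
Let $\mathcal P$ be the span of the spherical harmonics of degree at most $4n+2$, and let $\Pi$ be the orthogonal projection onto $\mathcal P$. Let $\mathcal P'\subset\mathcal P$ be the orthogonal complement of the harmonics of degree one. We seek $U$, $f\in\mathcal P'$, $\lambda$, $\xi$ and a skew-symmetric matrix $\Gamma$ such that
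\begin{equation}\label{eq:sys}
\begin{gathered}
\Delta_{\hat g}U+(\lambda+\Gamma)U=0\ \text{ in }B,\qquad \de_{\hat\nu}U=0\ \text{ on }\de B,\\
\Pi(H|_{\de B})=0,\qquad |B|_{\hat g}=|B|,\qquad [U\wedge U_0]=0,
\end{gathered}
\end{equation}
where $\hat\nu$ is the unit normal for $\hat g$. These equations are given by a smooth map between H\"older spaces, and $(U_0,0,\mu,0,0)$ solves them at $\rho=0$. The linearization there is Fredholm of index zero, because the Neumann problem has index zero and $\dim\mathcal P'+N=\dim\mathcal P$.

Let $(\dot U,f,\dot\lambda,\xi,\Gamma)$ be in its kernel, and put $V=\dot U-\chi f\,r\de_rU_0$. On $\de B$ we have $\n U_0=\delta-\om\otimes\om$ and $\de_r^2U_0=-\s\om$. Hence, using \eqref{eq:H'},
\begin{gather}
(\Delta+\mu)V=-(\dot\lambda+\Gamma)U_0,\qquad \de_rV=\s f\om+\n_\tau f\ \text{ on }\de B,\qquad \la f\ra=0,\nonumber\\
\Pi\bigl(2\dv_\tau V-2\mu V\cdot\om-2(N-1)f-\dot\lambda+\xi\cdot\om\bigr)=0,\qquad [V\wedge U_0]=0.\label{eq:lin}
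\end{gather}
For every $X:\de B\to\R^N$, integration by parts on the sphere gives
\begin{equation}\label{eq:ibp}
\la X\cdot(\s f\om+\n_\tau f)\ra=-\la f(\dv_\tau X-\mu X\cdot\om)\ra .
\end{equation}
The right side vanishes for $X=\om$, for $X=\Gamma\om$ and for constant $X$. Testing the equation for $V$ with $U_0$, with $\Gamma U_0$ and with constants therefore gives $\dot\lambda=0$, $\Gamma=0$ and $[V]=0$. Consequently
$$
\la V\cdot\de_rV\ra=[\,|\n V|^2-\mu|V|^2]\ge0 .
$$
Multiplying the first equation of \eqref{eq:lin} by $f$ and using \eqref{eq:ibp}, we get $\la V\cdot\de_rV\ra+(N-1)\la f^2\ra=0$. So $f=0$, and $V=LU_0$ for a matrix $L$, which is symmetric by the second equation. The first equation now reads $2\tr L-2(\mu+1)L\om\cdot\om+\xi\cdot\om=0$. As $\mu+1\ne N$, this forces $\xi=0$ and $L=0$.

The implicit function theorem thus gives a locally unique solution of \eqref{eq:sys}, smooth in the parameters. The components of $U$ are linearly independent, and the self-adjoint Neumann operator $-\Delta_{\hat g}$ acts on them by the matrix $\lambda+\Gamma$. So this matrix has real eigenvalues, and $\Gamma=0$. Thus $\lambda$ is an eigenvalue of multiplicity at least $N$. Only $\mu_2,\dots,\mu_{N+1}$ are close to $\mu$, and (a) follows.

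Write the Taylor series of $g_\rho$ as $\delta+\sum_{i\ge2}\rho^ig^{(i)}$. The coefficients of the homogeneous polynomial $g^{(i)}$ form a tensor of rank $i+2\le2i$, which is a universal polynomial in the curvature and its derivatives at $y$. Differentiate \eqref{eq:sys} repeatedly at $\rho=0$. By induction, the coefficients of $\rho^j$ in the solution and in $H|_{\de B}$ are sums of multilinear expressions in $g^{(i_1)},\dots,g^{(i_l)}$ with $i_1+\dots+i_l=j$. By uniqueness, these are $O(N)$-equivariant. So they are images, under equivariant linear maps, of tensors whose rank is at most $2j$ and has the parity of $j$.

It follows that the coefficients of $\lambda$ are scalar invariants, and applying $-\mathrm{id}\in O(N)$ shows that the odd ones vanish. Moreover, the irreducible representation on harmonics of degree $d$ does not occur in tensors of rank less than $d$, since a plane rotation acts on these tensors with frequencies less than $d$. So for $j\le2n+1$ the coefficient of $\rho^j$ in $H|_{\de B}$ lies in $\mathcal P$, and it vanishes by \eqref{eq:sys}. This is (b). Finally, (b) shows that our solution satisfies the system belonging to any larger $n$ up to $O(\rho^{2n+2})$. The two solutions therefore agree to that order, which completes (c).
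\end{proof}

In a space form, equivariance shows that $f$ is constant, so that $D_{y,\rho}$ is a geodesic ball.

\section{The second coefficient}\label{s:second}

Put $\zeta=\frac1\s-\frac1m$, $\ell=2\mu\zeta-N+2$, $\beta=\frac{2+mz}{2(\mu+1)}$, and
\begin{align*}
\mathcal A&=\frac{12I-J}{5(N-1)}+\frac{1+J+(N-8+3\ell)I}2+2\zeta(I_0-1)+\zeta\Bigl(1-\frac\ell2\Bigr)(1-NI_0)\\
&\qquad+\frac{4-\s-2\ell}{2m}-\frac{N-1}{m^2},\\
\cB_1&=\frac1{5(N-2)}\Bigl(\frac{(4N-14)\s}{N+4}-3(N-6)\bigl(1-(N-4)I\bigr)\Bigr),\\
\cB_2&=-2-\frac2m+(m+1)z-mz^2,\qquad\qquad \cB_3=\frac Nm\Bigl(1-\frac{2(1-s)}{ms}\Bigr),\\
\cB_4&=\beta\Bigl(4-\frac{2Ns}m+\frac{4N(1-s)}{m^2}\Bigr)-2\beta^2\Bigl(N-1+\frac{Ns(1-s)}{m^2}\Bigr).
\end{align*}
The $\cB_i$ are needed only for $N\ge3$.

\begin{pro}\label{pro:Q2}
We have $Q_1=-\gamma_NS$ and $Q_2=a_NS^2+b_N|E|^2+c_N|W|^2+d_N\Delta_gS$, where
\begin{equation}\label{eq:abcd}
a_N=\frac{\mathcal A}{18\s N^2},\quad b_N=\frac{\cB_1+\cB_2+\cB_3+\cB_4}{18\s Nm},\quad c_N=\frac{12I-J}{60\s Nm},\quad d_N=\frac{2I-J}{10\s Nm}.
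\end{equation}
\end{pro}

\begin{proof}
By Weyl's theorem, polynomial invariants of $O(N)$ are combinations of complete contractions. So $Q_1$ is a multiple of $S$, and $Q_2$ has the stated form with some constants.

Take $n=2$, put $t=\rho^2$, and write $\lambda=\mu+\lambda_1t+\lambda_2t^2+\dots$. In this proof, $f$ denotes the coefficient of $t$ in the boundary perturbation, and $U_0=F_1x$ is continued analytically beyond $B$. Up to $O(\rho^3)$, the domain and the eigenfunctions of Proposition~\ref{pro:balls}, in the coordinates of $g_\rho$, are $\{r<1+tf\}$ and $U_0+tV$ with a smooth $V$. Since
$$
\Delta_{g_\rho}=\Delta+\tfrac t3\bigl(R_x^{ij}\de_i\de_j-2\Ric x\cdot\n\bigr)+O(\rho^3),
$$
and since $\de_r$ is the $g_\rho$-normal of $\de B$, we find
\begin{equation}\label{eq:V}
(\Delta+\mu)V=\mathsf F:=\tfrac13\bigl(\Ric(x,x)F_2\,x+2F_1\Ric x\bigr)-\lambda_1U_0,\qquad \de_rV|_{\de B}=\s f\om+\n_\tau f .
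\end{equation}
The volume constraint gives $\la f\ra=S/(6Nm)$. The polynomial $f$ depends linearly and equivariantly on the curvature tensor, so $f-\la f\ra$ is a multiple of $E(\om,\om)$.

Consider $\int_D(|\n U|_{g_\rho}^2-\lambda|U|^2+\s)\,dv_{g_\rho}$ as a function of the map $U$ and the domain $D$. At the solution it equals $\s|B|$. At $\rho=0$ it is stationary in $(U,D)$, so its first variation at the solution is $O(\rho^2)$. Inserting $U_0+tV$ and $\{r<1+tf\}$ therefore changes it only by $O(\rho^5)$. After division by $|\de B|$, the coefficient of $t^2$ consists of the following three parts.

The first comes from $U_0$ on $B$. We have $|\n U_0|^2_{g_\rho}=\vp'^2+r^{-2}\vp^2(\tr g_\rho^{-1}-1)$. By \eqref{eq:gray} and \eqref{eq:trace}, this part is $\Theta+\lambda_1SI/(6N)-\lambda_2I_0$, where
$$
\Theta=\frac{2I-J}{40}\la\n^2_{\om\om}\Ric(\om,\om)\ra+\frac{12I-J}{180}\la|R_\om|^2\ra+\frac{J-4I}{72}\la\Ric(\om,\om)^2\ra .
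$$
The second consists of the terms on $B$ containing $V$. Since $(\Delta_{g_\rho}+\lambda)U_0=-t\mathsf F+O(\rho^3)$, it equals
$$
2[\mathsf F\cdot V]+[\,|\n V|^2-\mu|V|^2]=[\mathsf F\cdot V]+\la V\cdot\de_rV\ra .
$$
The third comes from the layer between $r=1$ and $r=1+tf$. By \eqref{eq:H'} it is
$$
\bigl\la f\bigl(\tfrac13\Ric(\om,\om)-\lambda_1+2\dv_\tau V-2\mu V\cdot\om\bigr)\bigr\ra-(N-1)\la f^2\ra .
$$
The three parts add up to zero. Using \eqref{eq:ibp} and $\lambda_2I_0=\frac\s2Q_2$, we obtain
\begin{equation}\label{eq:Q2}
\frac\s2Q_2=\Theta+\frac{\lambda_1SI}{6N}+[\mathsf F\cdot V]-\la V\cdot\de_rV\ra+\bigl\la f\bigl(\tfrac13\Ric(\om,\om)-\lambda_1\bigr)\bigr\ra-(N-1)\la f^2\ra .
\end{equation}
By Green's formula, the right side is the same for all solutions $V$ of \eqref{eq:V}. Only $\Theta$ involves $W$ and $\Delta_gS$, so \eqref{eq:av} gives $c_N$ and $d_N$. It remains to evaluate \eqref{eq:Q2} in two cases, in both of which we take $W=0$ and $\Delta_gS=0$ at $y$.

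\smallskip
\emph{Case 1: $\Ric=6\delta$.} Here $S=6N$, $f=1/m$ and $\mathsf F=(2r\vp'+(2-\lambda_1)\vp)\om$. We have
$$
(\Delta+\mu)(r^2U_0)=2NU_0+4r\de_rU_0,\qquad (\Delta+\mu)(r\de_rU_0)=-2\mu U_0 .
$$
So $V=(\frac12r^2\vp+\zeta r\vp')\om$ solves \eqref{eq:V} with $\lambda_1=\ell$. Testing with $U_0$ shows that no other value of $\lambda_1$ is possible. Since $\ell=-6N\mu\gamma_N$, we get $Q_1=-\gamma_NS$. Furthermore $\Theta=\frac{12I-J}{5(N-1)}+\frac J2-2I$ and $\la V\cdot\de_rV\ra=\frac\s{2m}$, while Lemma~\ref{lem:w}(i) gives
$$
[\mathsf F\cdot V]=\tfrac12+\tfrac12(N-4+\ell)I+2\zeta(I_0-1)+\zeta(1-\tfrac\ell2)(1-NI_0).
$$
Thus the right side of \eqref{eq:Q2} is $\mathcal A$.

\smallskip
\emph{Case 2: $\Ric=6P$ with $\tr P=0$ and $|P|^2=Nm$.} Here $\lambda_1=0$. With $q=Px\cdot x$ we have $\mathsf F=2qF_2x+4F_1Px$. Let
$$
V_1=\tfrac12qF_1x+F_0Px,\qquad V_2=\frac{\beta s-1}{ms}\,F_3\bigl(qx-\tfrac2mr^2Px\bigr).
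$$
Then $(\Delta+\mu)V_1=\mathsf F$ and $(\Delta+\mu)V_2=0$. On $\de B$ the fields $Y_1=P\om$ and $Y_3=q\om-\frac2mP\om$ are orthogonal in $L^2$, and $\la q^2\ra=2$, $\la|Y_1|^2\ra=m$, $\la|Y_3|^2\ra=2N/m$. By Lemma~\ref{lem:bessel}, on $\de B$,
\begin{gather*}
V_1=\tfrac12Y_3+(\tfrac1m+z-1)Y_1,\qquad \de_rV_1=Y_3+(\tfrac2m+z)Y_1,\\
V_2=(\beta s-1)\tfrac{1-s}{ms}Y_3,\qquad \de_rV_2=(\beta s-1)Y_3,\qquad \s q\om+\n_\tau q=sY_3+\tfrac{2(\mu+1)}mY_1 .
\end{gather*}
Testing \eqref{eq:V} with $PU_0$ shows that $f=\beta q$, and then $V=V_1+V_2$ is a solution. (To this order, the domain is the ellipsoid of \cite{FW}.) We compute
$$
[\mathsf F\cdot V_1]=\int_0^1\bigl((F_1^2)'r^{N+4}+4(F_0F_1r^m)'\bigr)dr=1-(N+4)I+4(z-1).
$$
Green's formula gives $[\mathsf F\cdot V_2]=\la V_2\cdot\de_rV_1-V_1\cdot\de_rV_2\ra$. Hence the right side of \eqref{eq:Q2} equals
\begin{align*}
&\frac{(N+4)(12I-J)}{5(N-2)}+J-4I+1-(N+4)I\\
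&\quad+4(z-1)-\bigl(1+m(z-1)\bigr)\Bigl(\frac2m+z\Bigr)\\
&\quad-\frac{2N}m\Bigl(\beta s-\frac12+(\beta s-1)^2\frac{1-s}{ms}\Bigr)+4\beta-2(N-1)\beta^2 .
\end{align*}
The three lines are $\cB_1$, $\cB_2$ and $\cB_3+\cB_4$. Since $|E|^2=36Nm$, this gives $b_N$.
\end{proof}

\begin{lem}\label{lem:sign}
We have $c_N,d_N>0$ for all $N$, and $b_N>0$ for $N\ge3$.
\end{lem}

\begin{proof}
The first claim follows from $2I>J$. Let $N\ge3$ and $\ka=1/m\le\frac15$. By Lemma~\ref{lem:bessel}, $s=(2-u)\ka$ with $0<u<16\ka^2$, and $1/\mu<\ka/(1-\ka)$. We prove the inequalities
\begin{equation}\label{eq:four}
\cB_1>-2\ka+8\ka^2+40\ka^3,\quad \cB_2\ge-12\ka^2-40\ka^3,\quad \cB_3\ge2\ka-12\ka^2,\quad \cB_4\ge16\ka^2,
\end{equation}
whose right sides add up to zero.

Let $\epsilon=1-mI=2\int_0^1\vp\vp'r^m\,dr$. Then
$$
0<\epsilon<2\int_0^1\vp\vp'r^Ndr=1-NI_0=\frac{4s+u}{2\mu}\le4\ka^2\,\frac{1+2\ka}{1-\ka}\le4\ka^2(1+4\ka),
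$$
and
$$
5(1-4\ka)\cB_1=\ka\,\frac{(4-22\ka)(2+s)}{1+2\ka}-18\ka(1-8\ka)-3(1-8\ka)(1-6\ka)\epsilon .
$$
Here $(4-22\ka)(2+s)\ge8-36\ka-44\ka^2-64\ka^3\ge(8-52\ka)(1+2\ka)$. Also
$$
(1-8\ka)(1-6\ka)(1+4\ka)=1-10\ka-8\ka^2+192\ka^3\le1-10\ka+31\ka^2,
$$
and the last polynomial is positive. Therefore
$$
5(1-4\ka)\cB_1\ge-10\ka+80\ka^2+120\ka^3-372\ka^4>5(1-4\ka)(-2\ka+8\ka^2+40\ka^3).
$$

Next write $mz=2+2\eta$. Then
$$
2\ka-\eta=\frac{4\ka s+(1-2\ka)u}{2\mu}\in(0,12\ka^3),\qquad \cB_2=2(1+\ka)\eta-4\ka(1+\eta)^2 .
$$
As a function of $\eta\ge0$, the last expression has derivative less than $2$ and equals $-12\ka^2-16\ka^3$ at $\eta=2\ka$. This gives the second inequality. For the third,
$$
\cB_3=(1-2\ka)\Bigl(2\ka-\frac u{2-u}\Bigr)\ge2\ka-4\ka^2-8\ka^2\frac{1-2\ka}{1-8\ka^2}\ge2\ka-12\ka^2 .
$$
Finally, $\beta=\ka(2+\eta)/(1+\ka s)$ lies between $2\ka$ and $2\ka(1+\ka)$, because $4\ka^2\le\eta\le2\ka$. The first bracket in $\cB_4$ equals $4+2\ka(1-2\ka)(u-2s)\ge4-8\ka^2$, and the second is at most $m-3+2\ka^2$. So
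$$
\cB_4/\beta\ge4-8\ka^2-4(1+\ka)(1-3\ka+2\ka^3)=8\ka+4\ka^2-8\ka^3(1+\ka)\ge8\ka .
$$
This completes the proof of \eqref{eq:four}.
\end{proof}

\section{A global upper bound for $\mu_2$}\label{s:upper}

In this section we work at unit scale, with a sequence of complete manifolds $(\M,g)$ and domains $\Om\subset\M$. The index is suppressed. Limits refer to the sequence, and assertions are meant for all large indices.

Let $K_0=(12\cdot6^N)^{1/2}$ and $K=9K_0+4N$. By \emph{almost flat charts} centred at points $y$ we mean diffeomorphisms $\Psi$ from $3KB$ onto open subsets of $\M$ such that $\Psi(0)=y$ and $\Psi^*g\to\delta$ uniformly. We assume:
\begin{equation}\label{eq:setting}
\begin{gathered}
|\Om|_g\to|B|,\qquad\liminf\mu_2(\Om)\ge\mu,\\
\text{there are almost flat charts centred at any sequence of points }y\in\overline\Om .
\end{gathered}
\end{equation}
Given almost flat charts, we identify $3KB$ with its image and put $\Om'=\Om\cap KB$ and $\nu=|\Om\setminus\Om'|_g$. Let $\vartheta:\M\to[0,\frac\pi2]$ be $0$ on $KB$, $\frac\pi2$ outside $2KB$, and affine in $|x|$ in between. Then $|\n\vartheta|_g\le\frac12$. We call a Lipschitz map $U:3KB\to\R^N$ \emph{admissible} if
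$$
|U|=1\ \text{ and }\ |\n U|_g\le\tfrac12\ \text{ outside }KB,\qquad \int_\Om U\cos\vartheta\,dv_g=0 .
$$

\begin{lem}\label{lem:test}
Let $U$ be admissible, and let $(\lambda,\xi,\tilde\s)\to(\mu,0,\s)$ with $\lambda\le\mu_2(\Om)$ and $12\lambda\nu\le|\Om|_g$. Put $H=|\n U|_g^2-\lambda|U|^2+\xi\cdot U+\tilde\s$. Then
\begin{equation}\label{eq:test}
(\mu_2(\Om)-\lambda)\int_{\Om'}|U|^2dv_g+\frac\nu4\le\int_{\Om'}H\,dv_g-\tilde\s|\Om|_g .
\end{equation}
\end{lem}

\begin{proof}
The map $(U\cos\vartheta,\sin\vartheta)$ is defined and Lipschitz on all of $\M$. Outside $KB$ it has length one and squared gradient at most $\frac12$. Its first $N$ components have mean zero on $\Om$, and the integral of the last lies in $[0,\nu]$. Summing the Poincar\'e inequality over the $N+1$ components, we get
$$
\mu_2(\Om)\Bigl(\int_{\Om'}|U|^2dv_g+\nu-\frac{\nu^2}{|\Om|_g}\Bigr)\le\int_{\Om'}|\n U|_g^2\,dv_g+\frac\nu2 .
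$$
Also $|\int_{\Om'}U\,dv_g|\le\nu$. It follows that
$$
(\mu_2(\Om)-\lambda)\int_{\Om'}|U|^2dv_g\le\int_{\Om'}H\,dv_g-\tilde\s|\Om|_g+\nu\Bigl(\frac7{12}-\lambda+\tilde\s+|\xi|\Bigr).
$$
The last bracket tends to $\frac7{12}-(N-1)<-\frac14$.
\end{proof}

\begin{lem}\label{lem:conc}
Under \eqref{eq:setting} there are points $p\in\M$ with $|\Om\triangle B_g(p,1)|_g\to0$.
\end{lem}

\begin{proof}
Let $\{y_j\}$ be a maximal $K_0$-separated subset of $\overline\Om$, and let $\chi_j=\min\{1,(2-\dist(y_j,\cdot)/K_0)_+\}$. Then $\sum\chi_j^2\ge1$ on $\Om$. A packing argument in almost flat charts shows that each point of $\Om$ lies in at most $6^N$ of the supports. Hence $\sum|\n\chi_j|^2\le\frac1{12}$ on $\Om$, and $\int_\Om|\n\chi_j|^2\le\frac1{12}\int_\Om\chi_j^2$ for some $j$. Since $(\int_\Om\chi_j)^2\le|\Om\cap B_g(y_j,2K_0)|_g\int_\Om\chi_j^2$, the Poincar\'e inequality gives
\begin{equation}\label{eq:conc}
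12\,\mu_2(\Om)\,|\Om\setminus B_g(y_j,2K_0)|_g\le|\Om|_g .
\end{equation}
Take almost flat charts centred at $y_j$. Then $3K_0B$ contains at least $\frac{11}{12}$ of the volume of $\Om$. For $|a|=9K_0$ we have $-\frac a{|a|}\cdot U_0(x-a)\ge\frac12$ on $3K_0B$, and so
$$
a\cdot\int_\Om U_0(x-a)\cos\vartheta\,dv_g<0 .
$$
By Brouwer's theorem the integral vanishes for some $|a|<9K_0$, and then $U_0(\cdot-a)$ is admissible. By \eqref{eq:conc}, Lemma~\ref{lem:test} applies with $\lambda=\min\{\mu,\mu_2(\Om)\}$, $\xi=0$ and $\tilde\s=\s$. Recall that $\int_BH_0=\s|B|$ and that $H_0$ has the sign of $1-r$. So \eqref{eq:test} yields
$$
\frac\nu4+\int_{\Om'\triangle(a+B)}|H_0(x-a)|\,dx\to0 ,
$$
and the claim follows with $p=\Psi(a)$.
\end{proof}

\begin{lem}\label{lem:centre}
Let $p$ be as in Lemma~\ref{lem:conc}, and take almost flat charts with $\dist(\Psi(0),p)\to0$. For $|a|\le1$ let $U^a:3KB\to\R^N$ be Lipschitz maps with $|U^a|=1$ outside $KB$, continuous in $a$ for the uniform norm. Suppose that $U^a-U_0(\cdot-a)\to0$ in $W^{1,\infty}$, uniformly in $a$. Then there are points $a\to0$ such that $U^a$ is admissible. Moreover $\nu\to0$ and $\int_{\Om'}|U^a|^2dv_g\to\int_B|U_0|^2dx$.
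\end{lem}

\begin{proof}
By Lemma~\ref{lem:conc}, the continuous maps $a\mapsto\int_\Om U^a\cos\vartheta\,dv_g$ converge uniformly to $a\mapsto\int_BU_0(x-a)\,dx$. The limit vanishes at $0$, where its derivative is $-|B|\,\mathrm{id}$. By degree theory the maps have zeros $a\to0$. The other assertions are immediate from the assumptions and Lemma~\ref{lem:conc}.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
Part (iii) consists of Proposition~\ref{pro:Q2} and Lemma~\ref{lem:sign}.

\smallskip
(ii) Let $\Sigma(\rho)=\max_{\overline A}\sum_{j\le n}Q_j\rho^{2j}$. Since $-\gamma_N>0$, the points attaining this maximum stay away from $\de A$ as $\rho\to0$. So \eqref{eq:lower} gives the lower bound.

Suppose that the upper bound fails. Then there is a sequence of domains $\Om\subset A$ with $\rho\to0$ such that, after $g$ is replaced by $\rho^{-2}g$,
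\begin{equation}\label{eq:contra}
\rho^{-2n-2}\bigl(\mu_2(\Om)-\mu-\mu\Sigma(\rho)\bigr)\to+\infty .
\end{equation}
Condition \eqref{eq:setting} holds with normal charts. Let $\Psi$ be normal charts at the points $p$ of Lemma~\ref{lem:conc}. For $|a|\le1$ we apply Proposition~\ref{pro:balls} at $y=\Psi(a)$, with the frame obtained by radial parallel transport from $p$.

Extend $U-U_0$ by a fixed bounded linear operator from $C^2(\overline B)$ to the $C^2$ maps supported in $2B$. This extends $U$ and $H$ to $5KB$, and $H\to H_0$ in the Lipschitz norm. By \eqref{eq:H'}, $H$ is radially decreasing for $\frac12\le r\le\frac32$, and it has the sign of $1-r$ elsewhere. So Proposition~\ref{pro:balls}(b) gives
\begin{equation}\label{eq:sign}
H\ge-C\rho^{2n+2}\ \text{ in }B,\qquad H\le C\rho^{2n+2}\ \text{ in }5KB\setminus B .
\end{equation}
By Proposition~\ref{pro:balls}(a), $U$ has mean zero on $(B,\hat g)$ and $\int_BH\,dv_{\hat g}=\s|B|$.

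Transport $U$ to $\M$ by $\exp_y\circ\,\Phi_f$, and call the result $U^a$. The transition maps from the chart $\Psi$ converge in $C^1$ to $x\mapsto x-a$. Hence Lemma~\ref{lem:centre} provides an admissible $U^a$. For the corresponding point $y$, either $\mu_2(\Om)\le\lambda(y,\rho)$ or Lemma~\ref{lem:test} applies with $\tilde\s=\s$. In the latter case the right side of \eqref{eq:test} is at most $C\rho^{2n+2}$, by \eqref{eq:sign}. In both cases
$$
\mu_2(\Om)\le\lambda(y,\rho)+C\rho^{2n+2}.
$$
Together with \eqref{eq:contra}, this gives $S(y)\ge\sup_AS-O(\rho^2)$ for the original metric. As $\dist(y,A)\to0$, it follows that $y\in A$. Then $\lambda(y,\rho)\le\mu+\mu\Sigma(\rho)+C\rho^{2n+2}$, which contradicts \eqref{eq:contra}.

\smallskip
(i) The lower bound follows from \eqref{eq:lower}. So we may assume that $\sup_AS<\infty$. If $A$ is unbounded, then $A=\M$ has Ricci curvature bounded on both sides and positive injectivity radius. By Anderson's theorem \cite{An}, every point is then the centre of a chart of fixed radius in which the metric is uniformly equivalent to $\delta$ and uniformly bounded in $C^{1,1/2}$. If $A$ is bounded, this is clear for all points near $\overline A$. A linear and a quadratic change of coordinates achieve $g_{ij}(0)=\delta_{ij}$ and $\de g_{ij}(0)=0$. The rescaled metric $\rho^{-2}g$ therefore has charts in which it equals $\delta+h$, with $\|h\|_{C^1(3KB)}=O(\rho^{3/2})$.

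Let $S_*>\sup_AS$, and suppose that a sequence of domains in $A$ with $\rho\to0$ satisfies, after rescaling, $\mu_2(\Om)\ge\lambda:=\mu(1-\gamma_NS_*\rho^2)$. Apply Lemmas~\ref{lem:conc}, \ref{lem:centre} and \ref{lem:test} in the above charts, with $U^a=U_0(\cdot-a)$, $\xi=0$ and $\tilde\s=\s$. Then translate $a$ to the origin. We have $H=H_0+O(\rho^{3/2})$. By \eqref{eq:H'}, $H$ has the sign of $1-r$ outside a layer of width $O(\rho^{3/2})$, and in this layer $H=O(\rho^{3/2})$. Thus \eqref{eq:test} gives
$$
0\le\int_BH\,dv_{\delta+h}-\s|B|+O(\rho^3)=-\int_BT_{ij}h_{ij}\,dx-(\lambda-\mu)\int_B|U_0|^2dx+O(\rho^3).
$$
The scalar curvature of $\delta+h$ is $\rho^2S$. In coordinates it equals $\de_i\de_jh_{ij}-\Delta h_{ii}+\dv X+O(|\de h|^2)$, with a vector field $X=O(|h||\de h|)$. Since $w$ and $\n w$ vanish on $\de B$, \eqref{eq:w} shows that
$$
-\int_BT_{ij}h_{ij}\,dx=\rho^2\int_BwS\,dx+O(\rho^3).
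$$
Here $w\ge0$ and $S\le\sup_AS+o(1)$. By Lemma~\ref{lem:w}(ii), $(\lambda-\mu)\int_B|U_0|^2=\rho^2S_*\int_Bw$. We obtain $0\le\sup_AS-S_*+o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Suppose that there is a sequence of counterexamples, with constants $\Lambda\to\infty$ in place of $C_N$. So $\mu_2(\Om)\ge\mu_2(B_k(v))$, and $\Om$ is not isometric to $B_k(v)$. The hypotheses are scale invariant, and we rescale so that $B_k(v)$ has radius one. Then $k\to0$ and $\rho\to1$. With $Z=Z_k$ and $S_k=N(N-1)k$ we have
\begin{equation}\label{eq:hyp2}
S-S_k\le-\tfrac12\Lambda|Z|^2
\end{equation}
at bounded distance from $\Om$. Since $|S-S_k|\le N|Z|$, this implies $|Z|\le2N/\Lambda$. Thus the curvature tends to zero there, and the injectivity radius tends to infinity. By Rauch's theorem normal charts are almost flat, and \eqref{eq:setting} holds. Let $p$ be given by Lemma~\ref{lem:conc}. Below, $C$ and $c$ denote positive constants depending only on $N$.

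\smallskip
\emph{Step 1: choice of the chart.} Let $\varepsilon=\Lambda^{-1/N}$. For any $y$, the mean of $\dist(\cdot,y)^{1-N}$ over $B_g(p,\varepsilon)$ is at most $C\varepsilon^{1-N}$. By Fubini's theorem there is $p'\in B_g(p,\varepsilon)$ with
\begin{equation}\label{eq:good}
\int_{B_g(p,1/2)}|Z|^2\dist(p',\cdot)^{1-N}dv_g\le C\varepsilon^{1-N}\int_{B_g(p,1/2)}|Z|^2dv_g .
\end{equation}
We use normal coordinates $x=t\theta$, $|\theta|=1$, at $p'$. Let $\bar g$ be the metric of constant curvature $k$ for which these are also normal coordinates. Let $U^a$ be the map $U_k$ of \eqref{eq:UH} for $\bar g$, centred at $a$ and expressed in the radially parallel frame at $a$. Lemma~\ref{lem:centre} gives $a\to0$ such that $U=U^a$ is admissible.

Let $D$ be the $\bar g$-ball of radius one around $a$. We centre $H_k$, $T$ and $w$ at $a$ as well. Then $D=\{t<t_0(\theta)\}$ with $t_0\to1$, and $w$ is comparable to $(t_0-t)^2$ in $D$. Put
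$$
\cE(\theta)=\int_0^{t_0}(t_0-t)^2|Z(t\theta)|^2dt .
$$
On $B_g(p,\frac12)$ we have $w\ge c$, and outside this ball $t\ge\frac14$. So \eqref{eq:good} implies
\begin{equation}\label{eq:E}
\la\cE\ra\le C\int_Dw|Z|^2|x|^{1-N}dx\le C\varepsilon^{1-N}\int_Dw|Z|^2dv_{\bar g}.
\end{equation}

\smallskip
\emph{Step 2: comparison of the metrics.} Let $e^i$ and $\bar e^i$ be the orthonormal coframes of $g$ and $\bar g$ which equal $dx^i$ at the origin and are parallel along rays. Let $\varpi^{ij}$ and $\bar\varpi^{ij}$ be their connection forms. The structure equations of $g$ are
\begin{equation}\label{eq:cartan}
de^i=-\varpi^{ij}\wedge e^j,\qquad d\varpi^{ij}+\varpi^{il}\wedge\varpi^{lj}=k\,e^i\wedge e^j+\tfrac12Z_{ijlp}\,e^l\wedge e^p,
\end{equation}
and those of $\bar g$ are the same with $Z=0$. In polar coordinates $e^i=\theta^idt+\tilde e^i$, where $\tilde e^i$ and $\varpi^{ij}$ are $t$-dependent forms on the unit sphere which vanish at $t=0$. By \eqref{eq:cartan},
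$$
\de_t\tilde e^i=d\theta^i+\varpi^{ij}\theta^j,\qquad \de_t\varpi^{ij}=k(\theta^i\tilde e^j-\theta^j\tilde e^i)+Z_{ijlp}\theta^l\tilde e^p .
$$
So the differences $\alpha^i=e^i-\bar e^i$ and $\psi^{ij}=\varpi^{ij}-\bar\varpi^{ij}$ satisfy
$$
\de_t\alpha^i=\psi^{ij}\theta^j,\qquad\de_t\psi^{ij}=k(\theta^i\alpha^j-\theta^j\alpha^i)+Z_{ijlp}\theta^l\tilde e^p .
$$
In the norm of the unit sphere, $|\tilde e|\le Ct$. We apply Gronwall's inequality and then pass to the norm of $\bar g$, which removes a factor comparable to $t$. This gives
$$
|\psi(t\theta)|\le C\int_0^t|Z(t'\theta)|\,dt',\qquad|\alpha(t\theta)|\le C\int_0^t(t-t')|Z(t'\theta)|\,dt' .
$$
In particular, $g-\bar g$ and $\de_t(g-\bar g)$ tend to zero uniformly for $\frac12\le t\le\frac32$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:ray}
|\alpha|^2+w|\psi|^2\le C\cE(\theta)\qquad\text{for }0\le t\le t_0(\theta).
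\end{equation}

\smallskip
\emph{Step 3: the integral over $D$.} Let $H=|\n U|_g^2-\mu^{(k)}|U|^2+\s_k$. Write $\alpha^i=\alpha_{il}\bar e^l$ and $\psi^{ij}=\psi_{ijl}\bar e^l$. We regard these as tensors and differentiate them with the connection of $\bar g$. Since $(g-\bar g)_{il}=\alpha_{il}+\alpha_{li}+O(|\alpha|^2)$ and $|D|_{\bar g}=|\Om|_g$,
\begin{equation}\label{eq:first}
\int_DH\,dv_g=\s_k|\Om|_g-2\int_DT_{il}\alpha_{il}\,dv_{\bar g}+O\Bigl(\int_D|\alpha|^2dv_{\bar g}\Bigr).
\end{equation}
Let $Y_l=\psi_{ili}$. Subtract the structure equations of $\bar g$ from \eqref{eq:cartan}. Evaluate the first difference on $(\bar e_i,\bar e_l)$ and sum over $i$. Evaluate the second on $(\bar e_i,\bar e_j)$ and sum over $i,j$. The results are
\begin{align*}
Y_l&=\n_l\alpha_{ii}-\n_i\alpha_{il}+O(|\alpha||\psi|),\\
-2\dv Y&=S-S_k+2(N-1)k\,\alpha_{ii}+O(|\alpha|^2+|\psi|^2+|Z||\alpha|).
\end{align*}
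Multiply the second identity by $w$ and integrate by parts over $D$. Insert the first identity and integrate by parts again. There are no boundary terms, since $w$ and $\n w$ vanish on $\de D$. By \eqref{eq:w} and $|\n w|^2\le Cw$, we obtain
$$
\int_Dw(S-S_k)\,dv_{\bar g}=-2\int_DT_{il}\alpha_{il}\,dv_{\bar g}+O\Bigl(\int_D\bigl(|\alpha|^2+w|\psi|^2+w|Z|^2\bigr)dv_{\bar g}\Bigr).
$$
With \eqref{eq:first} and \eqref{eq:ray}, this yields
\begin{equation}\label{eq:D}
\int_DH\,dv_g-\s_k|\Om|_g\le\int_Dw(S-S_k)\,dv_{\bar g}+C\la\cE\ra .
\end{equation}

\smallskip
\emph{Step 4: conclusion.} We have $H=H_k+(g^{ij}-\bar g^{ij})\de_iU\cdot\de_jU$, and $U$ is bounded in $C^{1,1}$. So $H\to H_0$ uniformly on $KB$. By Step 2 and \eqref{eq:H'}, $\de_tH\le-c$ for $\frac12\le t\le\frac32$. Hence on each ray in $KB$ the function $H$ has a single zero $t_1(\theta)$, where it changes sign from positive to negative. Since $H_k=0$ on $\de D$, \eqref{eq:ray} gives $|H(t_0\theta)|\le C\cE(\theta)^{1/2}$. It follows that $|t_1-t_0|\le C\cE(\theta)^{1/2}$, and that $|H|\le C\cE(\theta)^{1/2}$ between $t_0$ and $t_1$. Therefore
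$$
\int_{\Om'}H\,dv_g+\int_{\Om'\triangle\{t<t_1\}}|H|\,dv_g=\int_{\{t<t_1\}}H\,dv_g\le\int_DH\,dv_g+C\la\cE\ra .
$$
Apply Lemma~\ref{lem:test} with $\lambda=\mu^{(k)}$, $\xi=0$ and $\tilde\s=\s_k$, and use \eqref{eq:D}, \eqref{eq:E} and \eqref{eq:hyp2}. We find
$$
\frac\nu4+\int_{\Om'\triangle\{t<t_1\}}|H|\,dv_g\le\Bigl(C\Lambda^{1-1/N}-\frac\Lambda2\Bigr)\int_Dw|Z|^2dv_{\bar g}.
$$
For large $\Lambda$ the bracket is negative, so both sides vanish. Thus $Z=0$ in $D$, whence $\cE=0$, $g=\bar g$ in $D$, and $t_1=t_0$. Moreover $\Om$ and $D$ differ by a null set, so they coincide, being Lipschitz domains. Then $\Om$ is isometric to $B_k(v)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:comp}]
(i) The first assertion is immediate from Theorem~\ref{thm:comp}. Suppose that the sectional curvature is at most $k$. Then all sectional curvatures of $Z_k$ are nonpositive, and their sum over the coordinate planes of any orthonormal basis is $\frac12(S-S_k)$. So each is at most $S_k-S$ in absolute value, and $|Z_k|\le C(S_k-S)$. If $W=0$ and $\Ric\le(N-1)kg$, then likewise $|Z_k|\le C|\Ric-(N-1)kg|\le C(S_k-S)$. Since $Z_k$ is bounded near $\overline A$, the hypothesis holds in both cases.

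(ii) Since $D_{y,\rho}$ is a geodesic ball in a space form, Propositions~\ref{pro:balls} and \ref{pro:Q2} give
\begin{equation}\label{eq:model}
\rho^2\mu_2(B_k(v))/\mu=1-\gamma_NS_k\rho^2+a_NS_k^2\rho^4+O(|k|^3\rho^6).
\end{equation}
Compare this with \eqref{eq:lower} at any $y\in A$. The terms of order $\rho^2$ show that $S\le S_k$, so $S\equiv S_k$ in $A$. The terms of order $\rho^4$ then give $b_N|E|^2+c_N|W|^2\le0$. By Lemma~\ref{lem:sign}, $E=0$ and $W=0$ in $A$.
\end{proof}

\begin{rem}\label{rem:opt}
For $N\ge3$, Theorem~\ref{thm:comp} fails if the constant in \eqref{eq:hyp} is replaced by a small $c>0$. Let $\M=\mathbb S^{N-1}\times\mathbb S^1$, and define $k_0$ and $k=k(\rho)$ by $S_{k_0}=S$ and $S_k=S+2c\rho^2|Z_{k_0}|^2$. For small $\rho$ we have $S+c\rho^2|Z_k|^2\le S_k$. However, Theorem~\ref{thm:exp} and \eqref{eq:model} give
$$
SW_\M(v)-\mu_2(B_k(v))=\mu\bigl(b_N|E|^2+2c\gamma_N|Z_{k_0}|^2\bigr)\rho^2+O(\rho^4),
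$$
which is positive for small $c$ and $\rho$.
\end{rem}

\end{document}
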